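# A short proof of the classification of entry-faithful 2-neighbour-transitive codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillespie, Giudici, Hawtin and Praeger classified the entry-faithful 2-neighbour-transitive codes of minimum distance at least 5. Their proof combines the list of finite 2-transitive groups with two further classification theorems and several results on codes and designs. We prove the full theorem from the list alone, by elementary arguments about the stabiliser of two entries.

## 1. Introduction

Let $M$ be a set of $m$ *entries*. Give each entry $i$ its own alphabet $Q_i$ of $q\ge2$ *letters*, and let $\Omega$ be the disjoint union of the $Q_i$. A *word*, or vertex of the Hamming graph $H(m,q)$, consists of one letter from each $Q_i$. The automorphism group $S_q\wr S_m$ of the graph consists of the permutations of $\Omega$ that permute the sets $Q_i$. Equivalence always refers to this group.

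A *code* $C$ is a set of words, and $\operatorname{Aut}(C)$ is its stabiliser. Write $\delta$ for its minimum distance and $C_s$ for the set of words at distance exactly $s$ from $C$. For $X\le\operatorname{Aut}(C)$, the code is *$(X,2)$-neighbour-transitive* if $C$, $C_1$ and $C_2$ are $X$-orbits. It is *entry-faithful* if $X$ acts faithfully on $M$. A group is *2-homogeneous* if it is transitive on 2-subsets. In degree at least 3, such a group is transitive and primitive.

For $q=2$, let $\tau$ denote complementation, which is central in $S_2\wr S_m$. Let $R$ be the set of nonzero squares in $\mathbb F_{11}$. Let $\mathcal E\subset H(11,2)$ consist of the zero word and the characteristic vectors of the eleven translates of $\{0\}\cup R$. This is the even weight subcode of the punctured Hadamard code of length 12.

**Theorem** ([6, Theorem 1.1]). *Let $C$ be a code in $H(m,q)$ with $|C|\ge2$ and $\delta\ge5$, and let $X\le\operatorname{Aut}(C)$. Then $C$ is entry-faithful $(X,2)$-neighbour-transitive if and only if, up to equivalence, one of the following holds.*

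1. *$C=\{\mathbf 0,\mathbf 1\}$ is the binary repetition code, and $X=G^+\cup\tau(G\setminus G^+)\cong G$, where $G\le S_m$ and its subgroup $G^+$ of index 2 are as in Table 1.*
2. *$C=\mathcal E$ and $X=\operatorname{Aut}(\mathcal E)\cong M_{11}$.*

**Table 1.**

| $G$ | $m$ | index 2 subgroup $G^+$ |
|---|---|---|
| $\le \mathrm{A\Gamma L}_d(r)$ | $r^d$ | any 2-homogeneous one |
| $S_m$ | $m$ | $A_m$ |
| $M_{22}.2$ | $22$ | $M_{22}$ |
| $\trianglerighteq \mathrm{PSU}_3(r)$, $r\ge3$ | $r^3+1$ | any |
| $\trianglerighteq \mathrm{PSL}_d(r)$ | $(r^d-1)/(r-1)$ | any |

We have made the action of $X$ in part 1 explicit. The unitary degree is misprinted as $r^6+1$ in the arXiv version of [6].

### Previous work

The only earlier proof I know is that of [6]. Later work, including the survey [9], quotes the result from there. Besides the list of 2-transitive groups, that proof uses:

- the classification by Devillers, Giudici, Li, Pearce and Praeger [4] of the 2-transitive actions of point stabilisers of almost simple 2-transitive groups;
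- the Liebeck–Praeger–Saxl classification [10] of inclusions between primitive groups;
- Kantor's theorem on 2-homogeneous groups, and Bochert's bound;
- a classification of 2-regular binary codes of length 11, obtained from design theory, tables of code bounds and Delsarte's inequalities;
- the uniqueness of the $2$-$(11,5,2)$ design, and the automorphism group of the Hadamard code.

### What is new

The theorem is due to [6]. The contribution here is a proof that needs none of these five items and does not classify codeword stabilisers. It rests on two observations.

First, unless $C$ is the repetition code, the stabiliser of two entries $i,j$ is transitive on $Q_i\times Q_j$ (Lemma 1). Second, this property passes to every 2-transitive normal subgroup (Lemma 3). The second observation eliminates all groups of Lie rank one at once. Applied to a projective line, it also handles the linear groups.

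Actions with the first property are called *2-by-block-transitive* by Reid [12], who classified those faithful on $M$, extending [4]. We do not use his classification. Three short arguments that appear in [4, 12] are reproved and credited below. Related uses of two entries, for codes that need not be entry-faithful, appear in [7, Lemma 3.2] and [8, Proposition 3.5].

## 2. The list of 2-transitive groups

Our external input is the following list, with standard data about its members; see [2, Table 7.4], [5, §7.7] and [3]. It depends on the classification of finite simple groups. Some such input is to be expected, since Table 1 itself enumerates a class of 2-transitive groups. Subscripts $i$ and $ij$ denote the stabiliser of one point and the pointwise stabiliser of two distinct points.

**The list.** *Let $G$ be a finite 2-transitive group of degree $m$. Either $G$ is affine, that is, it has a regular elementary abelian normal subgroup, or $G$ has a 2-transitive normal subgroup $S$ of one of the following types.*

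- **(A)** *$S$ is $\mathrm{PSL}_2(r)$ $(r\ge4)$, $\mathrm{PSU}_3(r)$ $(r\ge3)$, $\mathrm{Sz}(r)$ $(r\ge8)$ or ${}^2G_2(r)$ $(r\ge3)$, of degree $r+1$, $r^3+1$, $r^2+1$ or $r^3+1$ respectively. Here $S_{ij}$ is cyclic.*
- **(B)** *$G=S=\mathrm{Sp}_{2d}(2)$, $d\ge3$, acting on the quadratic forms of one type that polarise to the symplectic form.*
- **(C)** *$S=A_m$, $m\ge6$.*
- **(D)** *$S=\mathrm{PSL}_d(r)\le G\le\mathrm{P\Gamma L}_d(r)$, $d\ge3$, acting on projective points.*
- **(E)** *$S$ is in Table 2, and $G=S$ or $G=M_{22}.2$.*

*In all cases $S$ has no subgroup of index 2. For the Suzuki and Ree groups, $|G:S|$ is odd. A 2-transitive group isomorphic to $A_n$ or $S_n$, with $n\ge9$, has degree $n$.*

**Table 2.**

| $S$ | $m$ | $S_i$ | order of $S_{ij}$ |
|---|---|---|---|
| $\mathrm{PSL}_2(11)$ | 11 | $A_5$ | $2\cdot3$ |
| $M_{11}$ | 11 | $A_6.2$ | $2^3\cdot3^2$ |
| $M_{11}$ | 12 | $\mathrm{PSL}_2(11)$ | $2^2\cdot3\cdot5$ |
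| $M_{12}$ | 12 | $M_{11}$ | $2^4\cdot3^2\cdot5$ |
| $A_7$ | 15 | $\mathrm{PSL}_3(2)$ | $2^2\cdot3$ |
| $M_{22}$ | 22 | $\mathrm{PSL}_3(4)$ | $2^6\cdot3\cdot5$ |
| $M_{23}$ | 23 | $M_{22}$ | $2^6\cdot3^2\cdot5\cdot7$ |
| $M_{24}$ | 24 | $M_{23}$ | $2^7\cdot3^2\cdot5\cdot7\cdot11$ |
| $\mathrm{HS}$ | 176 | $\mathrm{PSU}_3(5).2$ | $2^5\cdot3^2\cdot5$ |
| $\mathrm{Co}_3$ | 276 | $\mathrm{McL}.2$ | $2^8\cdot3^6\cdot5\cdot7$ |

In the last two rows, $S_{ij}$ is $\operatorname{Aut}(A_6)$ and $\mathrm{PSU}_4(3).2$ respectively. The permutation group in the first row is a maximal subgroup, of index 12, of the one in the second row.

## 3. The stabiliser of two entries

Label the letters so that $\mathbf 0\in C$, and put $Q_i^*=Q_i\setminus\{0\}$ and $K=X_{\mathbf 0}$. Since $\delta\ge5$, the balls of radius 2 about the codewords are disjoint. Hence, as in [6]:

> **(L)** $C$ is $(X,2)$-neighbour-transitive if and only if $X$ is transitive on $C$, and $K$ is transitive on the words of weight 1 and on those of weight 2.

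We state the next condition for any finite group $X$ that acts on $\Omega$ and permutes the $Q_i$, and any subgroup $K$. Faithfulness is not required, because we shall later restrict to a subset of the entries.

> **(∗)** We have $m\ge3$. The group $K$ fixes $\mathbf 0$ and is 2-homogeneous on $M$. For all $i\ne j$, the group $X_{ij}$ is transitive on $Q_i\times Q_j$, and $K_{ij}$ is transitive on $Q_i^*\times Q_j^*$.

An *edge* is an unordered pair of letters from different entries. We identify $Q_i\times Q_j$ with the set of edges between $Q_i$ and $Q_j$. These edges have four *types*, written $00$, $0{*}$, ${*}0$ and ${*}{*}$, where $*$ stands for a nonzero letter. If $K_{ij}$ is transitive on $Q_i^*\times Q_j^*$, then the four types are its orbits.

**Lemma 1.** *Let $C$ be entry-faithful $(X,2)$-neighbour-transitive, with $|C|\ge2$ and $\delta\ge5$. If $C$ is not the binary repetition code, then $X$ is 2-transitive on $M$ and $(X,K)$ satisfies (∗).*

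*Proof.* By (L), $K$ is transitive on the edges with two nonzero ends, since these correspond to the words of weight 2. In particular, $K$ is 2-homogeneous on $M$.

If $|K|$ is odd, no element of $K$ interchanges two entries. If $|K|$ is even, an involution of $K$ moves some entry, by faithfulness. It therefore reverses an edge with nonzero ends, so $K$ is transitive on such edges even when they are directed. In both cases $K_{ij}$ is transitive on $Q_i^*\times Q_j^*$.

The edges contained in codewords form a single $X$-orbit $\Delta$, because $X$ is transitive on $C$ and $K$ is 2-homogeneous. So the edges of $\Delta$ between $Q_i$ and $Q_j$ form an edge-transitive bipartite graph $\Delta_{ij}$, which is a union of types. It contains type $00$. It also contains type ${*}{*}$, since a nonzero codeword has at least two nonzero letters.

If $\delta=m$, distinct codewords are disjoint, so $\Delta_{ij}$ is a matching. Then $q=2$ and $C$ is the repetition code. Hence $\delta<m$, and some codeword has both a zero letter and a nonzero letter. By 2-homogeneity, $\Delta_{ij}$ contains a third type, say $0{*}$.

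Both ends of an edge of type $0{*}$ now have degree $q$. By edge-transitivity, so do both ends of the edge $00$. Thus $\Delta_{ij}$ contains type ${*}0$ as well, and $X$ is transitive on all edges.

It follows that $|X|$ is divisible by both $q^2$ and $(q-1)^2$, so it is even. The involution argument above shows that $X$ is transitive on directed edges. This gives the remaining assertions. ∎

**Lemma 2.** *Assume (∗).*

(a) *$X_{ij}$ is 2-transitive on $Q_i$, and $q^2(q-1)^2$ divides $|X_{ij}|$.*

(b) *No element $t\in X$ that interchanges $i$ and $j$ commutes with all of $X_{ij}$ in the action on $Q_i\cup Q_j$.*

*Proof.* The stabiliser of $(0,0)$ has index $q^2$ in $X_{ij}$ and is transitive on $Q_i^*\times Q_j^*$. This gives (a). An element $t$ as in (b) would make $\{(a,a^t):a\in Q_i\}$ a proper $X_{ij}$-invariant subset of $Q_i\times Q_j$. ∎

Part (b) is a form of [12, Lemma 2.6]. The matrix in the next proof is modelled on the Seidel matrix of a regular two-graph [13].

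**Lemma 3.** *Assume (∗), and let $N\trianglelefteq X$ be 2-transitive on $M$. Then $N_{ij}$ is transitive on $Q_i\times Q_j$. In particular, the group it induces there is not cyclic.*

*Proof.* Let $B$ be the $N_{ij}$-orbit of the edge $00$. Since $N_{ij}$ is normal in the transitive group $X_{ij}$, the number $|B|$ divides $q^2$.

The stabiliser in $X$ of the edge $00$ normalises $N_{ij}$, so it preserves $B$. This stabiliser contains $K_{ij}$. It also contains an element interchanging $i$ and $j$, because $X$ is transitive on directed edges. Thus $B$ is a union of types and contains both or neither of $0{*}$ and ${*}0$. Therefore
$$|B|\in\{1,\ \ 2q-1,\ \ 1+(q-1)^2,\ \ q^2\}.$$

If $|B|=1$, then $N_{ij}$ acts trivially on $Q_i\cup Q_j$. An element $t\in N$ interchanging $i$ and $j$ satisfies $[t,X_{ij}]\le N_{ij}$, contrary to Lemma 2(b). The second value is coprime to $q$. For $q>2$, the third lies strictly between $q^2/2$ and $q^2$. So it remains to exclude the case $q=2$, $B=\{00,11\}$.

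In this case identify the letters $0,1$ of $Q_k$ with the vectors $e_k,-e_k$ of $\mathbb R^M$. Then $X$ acts by signed permutation matrices, and $K$ by permutation matrices. Every element of $N_{ij}$ has equal signs at $i$ and $j$, so it commutes with the $(i,j)$ matrix unit. Let $A=(a_{kl})$ be the sum of the distinct $N$-conjugates of this matrix unit. Then $A$ commutes with $N$, has zero diagonal, and has entries $\pm1$ elsewhere.

By 2-transitivity, a matrix with these three properties is determined by one off-diagonal entry. Since $N$ is normal,
$$x^{-1}Ax=\pm A\qquad\text{for all }x\in X.$$
Hence $A^{\mathsf T}A$ commutes with $X$. For $k\ne l$, some element of $X$ fixes $e_k$ and negates $e_l$, by (∗). So $A^{\mathsf T}A$ is diagonal, that is,
$$A^{\mathsf T}A=(m-1)I.$$

The centraliser of $A$ in $K$ has index at most 2. It is transitive on $M$, since $K$ is primitive and $m\ge3$. So the all-one vector is an eigenvector of $A$, and its eigenvalue $\lambda$ satisfies $\lambda^2=m-1$.

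The entries of $A$ have sum $m\lambda\ne0$, so no permutation matrix conjugates $A$ to $-A$. Thus all of $K$ centralises $A$. By 2-homogeneity, $a_{kl}+a_{lk}$ has the same value $c\in\{0,\pm2\}$ for all $k\ne l$. Then $m\lambda=\binom m2c$, so $\lambda^2$ is $0$ or $(m-1)^2$. This contradicts $\lambda^2=m-1$.

For the last assertion, a generator of a transitive cyclic group would be a $q$-cycle on both $Q_i$ and $Q_j$. It would then have order $q$ on a set of size $q^2$, which is impossible. ∎

## 4. Only $M_{11}$ survives

**Proposition 4.** *Let $C$ and $X$ be as in Lemma 1, with $C$ not the binary repetition code. Then $m=11$, $q=2$ and $X\cong M_{11}$.*

*Proof.* Regard $X$ as a 2-transitive group on $M$. If it had a regular normal subgroup, the orbits of that subgroup on $\Omega$ would be $q$ disjoint words permuted by $X$. They would give an $X_{ij}$-invariant matching between $Q_i$ and $Q_j$, contrary to (∗). (Compare [4, Corollary 3.4].)

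So $X$ has a normal subgroup $S$ as in the list. By Lemma 3, $S_i$ is transitive on $Q_i$.

**Type (A).** Here $S_{ij}$ is cyclic, contrary to Lemma 3.

**Type (B).** The entries $i,j$ are quadratic forms, and there is a unique $v\ne0$ such that
$$j(u)=i(u)+\langle u,v\rangle=i(u+v)+i(v)\qquad\text{for all }u.$$
The two forms have the same number of zeros, and this number is not $2^{2d-1}$. Hence $i(v)=0$. The transvection $u\mapsto u+\langle u,v\rangle v$ therefore interchanges $i$ and $j$. It commutes with $X_{ij}$, which fixes $v$. This contradicts Lemma 2(b).

**Type (C).** The simple group $S_i=A_{m-1}$ is transitive on $Q_i$, so $q\ge m-1\ge5$ and $X_i$ is faithful on $Q_i$. By Lemma 2(a), the group $X_{ij}\cong A_{m-2}$ or $S_{m-2}$ has a faithful 2-transitive action of degree $q>m-2$. The list gives $m-2\le8$. Then $q^2(q-1)^2$ divides $8!$, so $q(q-1)$ divides 24. This contradicts $q\ge5$.

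**Type (D).** Let $M$ be the set of 1-spaces of $W=\mathbb F_r^d$, where $r=p^f$ with $p$ prime. Put $L=i\oplus j$, which we also regard as a line of $r+1$ points. Two points determine a line, so the setwise stabilisers $(X_L,K_L)$ satisfy (∗) on the entries in $L$. Define
$$N=\{g\in \mathrm{SL}(W): g\text{ is trivial on }W/L\},\qquad E=\{g\in N: g\text{ fixes every vector of }L\}.$$
These groups contain no nontrivial scalars, so we may regard them as normal subgroups of $X_L$. The group $N$ induces $\mathrm{SL}(L)$ on $L$ and is thus 2-transitive on the line. The quotient $N_{ij}/E$ is cyclic of order $r-1$. The map $g\mapsto g-1$ identifies $E$ with the abelian $p$-group
$$\operatorname{Hom}(W/L,L)=\operatorname{Hom}(W/L,i)\oplus\operatorname{Hom}(W/L,j).$$

*Step 1: $E$ is regular on $Q_i\times Q_j$.* By Lemma 3, applied to the line, $N_{ij}$ induces a transitive noncyclic group on $Q_i\times Q_j$. So $E$ acts nontrivially, say on $Q_i$. Being normal in $X_{ij}$, it is transitive on $Q_i$ by Lemma 2(a). Hence $q$ is a power of $p$. The number of $E$-orbits on $Q_i\times Q_j$ divides both $q^2$ and $|N_{ij}:E|=r-1$, so it is 1.

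Since $E$ is abelian, its kernels $E_1$ on $Q_i$ and $E_2$ on $Q_i\times Q_j$ have indices $q$ and $q^2$. Thus $E>E_1>E_2$ is a strict chain of $X_{ij}$-invariant subgroups.

On the other hand, $X_{ij}$ preserves each of the two summands above. It is transitive on the nonzero elements of each: use the block matrices $\operatorname{diag}(1,(\det u)^{-1},u)$ and $\operatorname{diag}((\det u)^{-1},1,u)$ with $u\in\mathrm{GL}_{d-2}(r)$. So $E$ has composition length 2 as an $X_{ij}$-module, and $E_2=1$.

*Step 2: $d=3$ and $q=r$.* By Step 1, the map $e\mapsto(0,0)^e$ identifies the conjugation action of $K_{ij}$ on $E$ with its action on $Q_i\times Q_j$. So $K_{ij}$ has four orbits on $E$.

Divide $\operatorname{Hom}(W/L,L)$ into five $K_{ij}$-invariant sets, according as the image is $0$, $i$, $j$, another point of $L$, or all of $L$. The first four sets are nonempty, so the fifth is empty. Hence $\dim W/L=1$ and $q^2=|E|=r^2$.

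*Step 3: counting.* By (∗), for any two entries $k,l$, all pairs in $Q_k\times Q_l$ occur in equally many codewords. For each $k$, consider the real functions on $C$ that depend only on entry $k$ and have sum zero. These form $m$ spaces of dimension $q-1$, orthogonal to each other and to the constants. This gives Rao's bound [11]:
$$|C|\ge1+m(q-1)=r^3.$$
Also $|K|\ge\binom m2(r-1)^2$ by (L), and $|X|\le|\mathrm{P\Gamma L}_3(r)|=m(m-1)r^2(r-1)^2f$. Since $2f\le r$,
$$r^3\le|C|=|X:K|\le2fr^2\le r^3.$$
Equality holds throughout. So $r=2f$, that is, $r\in\{2,4\}$, and $K$ is regular on the words of weight 2.

If $r=4$, then $|K|=210\cdot9$ is even. As in Lemma 1, an involution of $K$ reverses an edge with nonzero ends. It thus fixes a word of weight 2, a contradiction.

If $r=2$, then $H(7,2)$ contains 8 disjoint balls of radius 2. Each has 29 words, and $8\cdot29>2^7$, a contradiction.

**Type (E).** By Table 2 and Lemma 2(a), $q(q-1)$ divides $2^4\cdot3^3$. So $q\in\{2,3,4,9\}$, and $q=9$ is possible only for $\mathrm{Co}_3$.

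In each row, $S_i$ has a nonabelian simple subgroup $T$ of index at most 2. This subgroup acts trivially on $Q_i$, since $S_4$ is soluble and 11 divides $|\mathrm{McL}|$. As $S_i$ is transitive on $Q_i$, we get $q=|S_i:T|=2$. Thus $X$ is $\mathrm{Co}_3$, $\mathrm{HS}$, or $M_{11}$ of degree 11.

By (∗), $X_{ij}$ maps onto $S_2\times S_2$. This excludes $\mathrm{Co}_3$, where $X_{ij}=\mathrm{PSU}_4(3).2$.

For $\mathrm{HS}$ we follow [12, Lemma 3.2]. Every automorphism of $X_{ij}=\operatorname{Aut}(A_6)$ is inner, as holds for the automorphism group of any nonabelian simple group [1]. So an element interchanging $i$ and $j$ can be multiplied by an element of $X_{ij}$ to centralise $X_{ij}$. This contradicts Lemma 2(b). ∎

## 5. Proof of the Theorem

By Proposition 4, it remains to treat the repetition code and the case $m=11$, $q=2$, $X\cong M_{11}$.

### The repetition code

Its automorphism group is $\langle\tau\rangle\times S_m$. An entry-faithful subgroup $X$ is the graph of a homomorphism $G\to\langle\tau\rangle$, where $G\le S_m$. It is transitive on $C$ exactly when the kernel $G^+=X_{\mathbf 0}$ has index 2. By (L), the code is then $(X,2)$-neighbour-transitive exactly when $G^+$ is 2-homogeneous.

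If $G^+$ is 2-homogeneous, then $G$ is 2-homogeneous of even order, hence 2-transitive. Either $G$ is affine, or the subgroup $S$ from the list lies in $G^+$, so that $|G:S|$ is even. The list then puts $G$ in Table 1.

Conversely, $G^+$ is 2-homogeneous by assumption in the first row of Table 1. In the other rows it contains the 2-transitive group $S$. This gives part 1.

### Uniqueness for $M_{11}$

By (∗), $X$ is transitive on the 22 letters. The stabiliser of a letter in $Q_i$ is the unique subgroup $A_6$ of index 2 in $X_i=A_6.2$. So the action of $X$ on $\Omega$, with its partition into the $Q_i$, is determined up to equivalence.

Fix a Sylow 11-subgroup $P$ of $X$. Its two orbits on $\Omega$ are complementary words $w$ and $w^\tau$, and it fixes no other word. Since 11 divides $|K|$, Sylow's theorem shows that $P$ fixes a codeword. So $C$ is the $X$-orbit of $w$ or of $w^\tau$. As $\tau$ centralises $X$, there is at most one pair $(C,X)$ up to equivalence.

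### Existence for $M_{11}$

Let $X=M_{11}$ act on the 22 cosets of $A_6$, grouped into 11 pairs $Q_i$ by the cosets of $A_6.2$. This action is entry-faithful.

Take the 2-transitive subgroup $K=\mathrm{PSL}_2(11)$. Its point stabiliser $K_i\cong A_5$ fixes both letters of $Q_i$, so the two $K$-orbits on $\Omega$ are words. Call them $\mathbf 0$ and $\mathbf 1$, and let $C$ be the $X$-orbit of $\mathbf 0$. Since $K$ is maximal and $X$ fixes no word, $X_{\mathbf 0}=K$ and $|C|=12$. The simple group $X$ preserves each half of the bipartite graph $H(11,2)$, so all codewords have even weight.

Identify $M$ with $\mathbb F_{11}$ so that a subgroup of order 55 in $K$ acts by the maps $z\mapsto az+b$ with $a\in R$. The translation group fixes only the words $\mathbf 0$ and $\mathbf 1$, and $\mathbf 1\notin C$. So it permutes the eleven nonzero codewords cyclically.

The group of maps $z\mapsto az$ has order 5, so it fixes one of these eleven codewords. The support of that codeword has even size and is a union of some of the sets $\{0\}$, $R$, $-R$. It is not $R\cup-R$. Otherwise the nonzero codewords would be at distance 2 from each other and at distance 10 from $\mathbf 0$, contrary to transitivity on $C$. After replacing $z$ by $-z$ if necessary, the support is $\{0\}\cup R$.

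Hence $C=\mathcal E$, and $\delta=6$ by transitivity. Since $K$ is 2-transitive on $M$, (L) shows that $\mathcal E$ is $(X,2)$-neighbour-transitive.

### The full automorphism group of $\mathcal E$

A nontrivial automorphism of $\mathcal E$ that fixes every entry would be addition of a nonzero codeword. Conjugating by cyclic shifts, we would find that $\mathcal E$ is closed under addition. This is impossible, since 12 is not a power of 2.

So $\operatorname{Aut}(\mathcal E)$ is entry-faithful. It contains $X$, so Proposition 4 applies to it and gives $\operatorname{Aut}(\mathcal E)=X\cong M_{11}$. This gives part 2 and completes the proof. ∎

## References

1. W. Burnside, *Theory of Groups of Finite Order*, 2nd ed., Cambridge University Press, 1911.
2. P. J. Cameron, *Permutation Groups*, Cambridge University Press, 1999.
3. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985.
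4. A. Devillers, M. Giudici, C. H. Li, G. Pearce and C. E. Praeger, On imprimitive rank 3 permutation groups, *J. London Math. Soc.* 84 (2011), 649–669; arXiv:1003.2272.
5. J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, 1996.
6. N. I. Gillespie, M. Giudici, D. R. Hawtin and C. E. Praeger, Entry-faithful 2-neighbour transitive codes, *Des. Codes Cryptogr.* 79 (2016), 549–564; arXiv:1412.7290.
7. D. R. Hawtin, Alphabet-affine 2-neighbour-transitive codes, arXiv:2411.08351.
8. D. R. Hawtin and C. E. Praeger, Minimal binary 2-neighbour-transitive codes, arXiv:1807.09831.
9. D. R. Hawtin and C. E. Praeger, Group actions on codes in graphs, arXiv:2407.09803.
10. M. W. Liebeck, C. E. Praeger and J. Saxl, A classification of the maximal subgroups of the finite alternating and symmetric groups, *J. Algebra* 111 (1987), 365–383.
11. C. R. Rao, Factorial experiments derivable from combinatorial arrangements of arrays, *Suppl. J. Roy. Statist. Soc.* 9 (1947), 128–139.
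12. C. D. Reid, Multiple transitivity except for a system of imprimitivity, *J. Group Theory* (2024); arXiv:2211.06848.
13. D. E. Taylor, Regular 2-graphs, *Proc. London Math. Soc.* 35 (1977), 257–274.
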